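\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\qut}{Qut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
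\newcommand{\Sy}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\noindent}

\title{Finite quantum groups as quotients of quantum symmetries of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frucht's theorem fails for finite quantum groups: already the Kac--Paljutkin quantum group of order $8$ is not the quantum automorphism group of a graph. We show that it can be recovered for large classes of quantum groups by passing to quotients. Every finite quantum group whose order is a power of two is a quotient of the quantum automorphism group of a finite simple graph. So is every extension of a finite nilpotent group by the dual of a finite group. This includes quantum groups that do not act faithfully on any finite set. We also realize the ordinary orthogonal groups $O(n)$ as such quotients. The proofs extend the embedding theory of solution groups to Hopf algebras that are not cocommutative.
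\end{abstract}

\section{Introduction}

By a theorem of Frucht \cite{Fru}, every finite group is the automorphism group of a finite graph. Banica \cite{Ban}, following Bichon \cite{Bic}, attached to each finite graph $X$ a quantum automorphism group $\qut(X)$, and one would like to know which quantum groups can be found in this way. The literal analogue of Frucht's theorem is false. Banica, Bichon and Natale \cite{BBN} found a quantum group of order $24$ that is not a quantum permutation group at all. Banica and McCarthy \cite{BM} showed that the Kac--Paljutkin quantum group, which does act faithfully on four points, is not of the form $\qut(X)$. Brannan, Gromada, Matsuda, Skalski and Wasilewski \cite{BGMSW} realized all finite quantum groups by replacing graphs with quantum graphs, whose vertex sets are noncommutative.

For ordinary graphs, the general positive results concern groups and their duals. Roberson and Schmidt \cite{RS} showed that the dual of the solution group of a homogeneous binary linear system is the quantum automorphism group of a colored graph. The colors were removed in full generality in \cite{DRS}, where every finite group is realized as well. Together with Slofstra's embedding theorem \cite{Slo1}, this shows that the group algebra of every finitely presented group is a Hopf $*$-subalgebra of some $\OO(\qut(X))$. In other words, the dual of the group is a \emph{quotient} of $\qut(X)$. Such quotients also underlie the Adian--Rabin theorem of van Dobben de Bruyn and Slofstra \cite{DS}.

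Here we prove an embedding theorem for quantum groups that need be neither groups nor group duals.

\begin{theorem}\label{thm:main}
Each of the following is a quotient of $\qut(X)$ for some finite simple graph $X$:
\begin{enumerate}
\item every finite quantum group whose order is a power of two;
\item every finite quantum group $\G$ with an exact sequence $\C\to C(K)\to\OO(\G)\to\C\Lambda\to\C$, where $K$ is a finite nilpotent group and $\Lambda$ is any finite group;
\item every twist of a finite group by a cocycle supported on a $2$-subgroup, and its dual;
\item the orthogonal group $O(n)$, for every $n$.
\end{enumerate}
\end{theorem}

Item (1) contains the Kac--Paljutkin quantum group, and item (2) contains the quantum group of order $24$ mentioned above. To our knowledge it was not known before that these classes consist of quotients of quantum permutation groups. We do not reach all finite quantum groups, see Remark \ref{rem:open}, and we do not claim that $\qut(X)$ can be chosen finite.

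The difficulty is that a graph imposes only linear relations on the entries of a magic unitary, and these can be taken to have coefficients $0$ and $1$. A finite quantum group has relations of higher degree with complex coefficients, and it may have too few magic unitaries to be generated by them. Solution groups reduce relations between involutions to linear ones. Our main new tool uses Hadamard matrices to do the same for relations $twt^*=w'$ between whole magic unitaries. With it we can enforce arbitrary group relations between operators that move the entries of a magic unitary around. Finite quantum groups are then reached through a sequence of Morita equivalences.

Section \ref{sec:prelim} introduces a Hopf algebra $\A$ that collects all identities which graphs can enforce. Section \ref{sec:groups} proves a version of Slofstra's theorem inside $\A$, and Section \ref{sec:had} contains the Hadamard construction. Section \ref{sec:sym} combines the two. Items (1) and (2) are proved in Section \ref{sec:finite}, and items (3) and (4) in Section \ref{sec:twist}.

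\section{Preliminaries}\label{sec:prelim}

We describe a compact quantum group $\G$ by its Hopf $*$-algebra $\OO(\G)$, and write $\Rep(\G)$ for the category of finite-dimensional comodules. The \emph{order} of $\G$ is $\dim\OO(\G)$. We call $\G$ a \emph{quotient} of $\G'$ if $\OO(\G)$ is isomorphic to a Hopf $*$-subalgebra of $\OO(\G')$. For tensor categories we refer to \cite{EGNO}.

A \emph{magic unitary} on a finite set $\Omega$ is a matrix $u=(u_{xy})_{x,y\in\Omega}$ of projections in a unital $*$-algebra such that the entries of each row and each column are pairwise orthogonal and sum to $1$. The algebra $\OO(\qut(X))$ is universally generated by a magic unitary commuting with the adjacency matrix of $X$, with $\Delta(u_{xy})=\sum_zu_{xz}\otimes u_{zy}$. If the vertices are colored, we also require $u_{xy}=0$ when $x$ and $y$ have different colors. A \emph{linear relation} between magic unitaries $u,v$ is an equation $uM=Mv$ with a scalar matrix $M$.

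\begin{lemma}\label{lem:graph}
A Hopf $*$-algebra presented by finitely many magic unitaries and finitely many linear relations is isomorphic to $\OO(\qut(X))$ for a finite simple graph $X$.
\end{lemma}

\begin{proof}
The relation $uM=Mv$ is equivalent to $u_{ik}v_{jl}=0$ whenever $M_{ij}\neq M_{kl}$. Hence it implies $vM^T=M^Tu$, and we may replace $M$ by the indicator matrices of its level sets. Take one color class of vertices for each magic unitary. For each relation $uM=Mv$, add copies of the classes of $u$ and $v$ in two new colors. Join each copy to its original by a perfect matching, and join the two copies according to $M$. Finally, add three vertices in three new colors, adjacent to all other vertices. This vertex-colored graph has the required Hopf $*$-algebra and minimum degree at least $3$. By \cite[Theorem 4.7]{RS}, the vertex colors of such a graph can be replaced by pendant paths without changing the quantum automorphism group.
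\end{proof}

Let $\B=\bigcup_n B((\ell^2)^{\otimes n})$, with inclusions $a\mapsto a\otimes1$. Given finitely many elements of $\B$, we call a tensor factor, or an operator acting on it, \emph{fresh} if the given elements do not involve that factor. Any two nonzero projections of $\B$ are equivalent. By a theorem of Halmos and Kakutani \cite{HK}, every unitary on an infinite-dimensional Hilbert space is a product of four self-adjoint unitaries. The same therefore holds in every corner $p\B p$.

\begin{definition}
Let $\A$ be the universal Hopf $*$-algebra generated by one magic unitary $\hat u$ for each magic unitary $u$ over $\B$, subject to
\[
\hat uM=M\hat v\qquad\text{whenever}\qquad uM=Mv.
\]
Let $\ev:\A\to\B$ be the $*$-homomorphism $\hat u_{xy}\mapsto u_{xy}$, and let $\D$ be the category of finite-dimensional $\A$-comodules.
\end{definition}

For example, for a surjection $\pi:\Omega'\to\Omega$ the equations $\sum_{y'\in\pi^{-1}(y)}w_{x'y'}=u_{\pi(x')y}$ form a linear relation, so they pass from $w,u$ to $\hat w,\hat u$. In particular, $u\mapsto\hat u$ commutes with relabeling the index set.

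\begin{lemma}\label{lem:tannaka}
Suppose that $\OO(\G)$ is a finitely presented algebra and that there is a fully faithful monoidal functor $\Rep(\G)\to\D$ which commutes with the forgetful functors up to monoidal isomorphism. Then $\G$ is a quotient of $\qut(X)$ for a finite simple graph $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:graph}, $\A$ is a filtered colimit of Hopf algebras $\OO(\qut(X))$. In particular $\D$ is semisimple. By Tannaka reconstruction, the functor comes from a Hopf algebra map $\OO(\G)\to\A$. This map is injective, because inequivalent irreducible comodules stay irreducible and inequivalent. By finite presentation it factors through a Hopf algebra map into some $\OO(\qut(X))$, which is again injective. The image is spanned by coefficients of unitary corepresentations and is stable under the antipode, so it is a Hopf $*$-subalgebra. Finally, any two compact $*$-structures on a Hopf algebra are conjugate by a Hopf algebra automorphism \cite{And,AFH}.
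\end{proof}

\section{Group relations that graphs can enforce}\label{sec:groups}

\begin{definition}
Let $u$ be a magic unitary on $\Omega$ over $\B$. A \emph{symmetry} $g$ of $u$ consists of a permutation $x\mapsto gx$ of $\Omega$ and elements $g_{xy}\in\B$ with
\[
g_{xy}=u_{gx,gy}\,g_{xy}\,u_{xy},\qquad g_{xy}^*g_{xy}=u_{xy},\qquad g_{xy}g_{xy}^*=u_{gx,gy}.
\]
The symmetries form a group $\Sy(u)$ with $(gh)_{xy}=g_{hx,hy}h_{xy}$. Those with trivial permutation are called \emph{phases} and form a normal subgroup $\PP(u)$. A phase $s$ with $s^2=1$ is a \emph{sign}. A phase is \emph{scalar} if its entries are $\varphi(x)\varphi(y)^{-1}u_{xy}$ for roots of unity $\varphi(x)$.

The groups $\Sy(\hat u)$ and $\PP(\hat u)$ are defined in the same way over $\A$, with the additional requirement $\Delta(g_{xy})=\sum_zg_{xz}\otimes g_{zy}$.
\end{definition}

The last requirement is preserved by products, since $g_{hx,hz}h_{xz'}=0$ for $z\neq z'$.

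\begin{definition}
An \emph{extension} of $u$ with fiber $I$ is a magic unitary $w$ on $\Omega\times I$ whose blocks $w^{xy}=(w_{(x,i),(y,j)})_{i,j}$ have all row and column sums equal to $u_{xy}$. It is \emph{classical} if the entries of each block commute with each other. Two extensions \emph{commute} if entries of corresponding blocks commute. A phase $t$ of $u$ \emph{commutes} with $w$ if $t_{xy}$ commutes with the entries of $w^{xy}$ for all $x,y$. In this case $tw:=(t_{xy}w^{xy}_{ij})$ is a phase of $w$.
\end{definition}

\begin{lemma}\label{lem:comm}
Let $w,w'$ be commuting extensions of $u$, and let $w\times w'$ be the extension with entries $w^{xy}_{ij}w'^{xy}_{kl}$. Then $\hat w$ and $\hat w'$ commute, and $\widehat{w\times w'}=\hat w\times\hat w'$.
\end{lemma}

\begin{proof}
Both $\hat w^{xy}_{ij}$ and $\hat w'^{xy}_{kl}$ are sums of entries from the row $(x,i,k)$ of $\widehat{w\times w'}$. The only common summand is the entry in column $(y,j,l)$.
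\end{proof}

Let $\ell$ be a phase with $\ell^m=1$, and let $\zeta=e^{2\pi i/m}$. The \emph{cover} of $\ell$ is the extension $w$ with fiber $\Z_m$ in which $w^{xy}_{ab}$ is the spectral projection of $\ell_{xy}$ for the eigenvalue $\zeta^{a-b}$. Since $\hat w^{xy}_{ab}$ depends only on $x$, $y$ and $a-b$, the formula
\[
\ell^\vee_{xy}=\sum_{a\in\Z_m}\zeta^a\,\hat w^{xy}_{a0}
\]
defines an element $\ell^\vee\in\PP(\hat u)$ with $\ev(\ell^\vee)=\ell$. Replacing $m$ by a multiple replaces $w$ by a direct sum of copies of $w$, so $\ell^\vee$ does not depend on $m$.

\begin{lemma}\label{lem:vee}
Let $\ell,\ell'$ be phases of finite order.
\begin{enumerate}
\item If $\ell,\ell'\in\PP(u)$ commute, then $(\ell\ell')^\vee=\ell^\vee\ell'^\vee=\ell'^\vee\ell^\vee$.
\item If $\ell$ is scalar, then $\ell^\vee$ is the scalar phase of $\hat u$ with the same coefficients.
\item If $\ell$ commutes with an extension $w$, then $\ell^\vee$ commutes with $\hat w$ and $(\ell w)^\vee=\ell^\vee\hat w$.
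\item If $\ell,\ell'$ are signs of two magic unitaries and $\ell M=M\ell'$ as matrices, then $\ell^\vee M=M\ell'^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover of $\ell\ell'$ is obtained from the product of the two covers by summing over the fibers of the addition map $\Z_m^2\to\Z_m$. The cover of $\ell w$ is the product of $w$ and the cover of $\ell$. Thus (1) and (3) follow from Lemma \ref{lem:comm}. The cover of a scalar phase is a relabeled direct sum of copies of $u$, which gives (2). The relation in (4) is the linear relation between the covers with matrix $M\otimes\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.
\end{proof}

The next result is a form of Slofstra's embedding theorem \cite{Slo1} that applies to all phases at once. The first step of its proof is the magic square \cite{Mer}, and the second is Slofstra's doubling trick from \cite{Slo2}.

\begin{theorem}\label{thm:phases}
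There is a unique homomorphism $\PP(u)\to\PP(\hat u)$, $t\mapsto\hat t$, with $\hat s=s^\vee$ for all signs $s$. If $t$ commutes with a classical extension $w$, then $\widehat{tw}=\hat t\hat w$.
\end{theorem}

\begin{proof}
For a sign $s$ and a fresh projection $P$, let $s^P$ be the sign with entries $s_{xy}\otimes P+u_{xy}\otimes(1-P)$. We regard a fresh self-adjoint unitary $f$ as the sign with entries $u_{xy}\otimes f$. Let $r,s$ be signs and put $s'=rsr$.

\step{Step 1: If $s'$ commutes with $s$, then $r^\vee s^\vee r^\vee=s'^\vee$.}
The sign $j=ss'$ commutes with $r$ and $s$. Choose fresh $f,P$ with $fPf=1-P$ and put $k=j^P$. Then $f$ and $k$ commute with $r,s,j$, and $kf=jfk$. Hence $rk$ commutes with $sf$, and $rf$ commutes with $sk$, and $(rk)(sf)=j(rf)(sk)$. Applying Lemma \ref{lem:vee}(1) to this equation gives $k^\vee f^\vee=j^\vee f^\vee k^\vee$. Since $r^\vee f^\vee$ commutes with $s^\vee k^\vee$, it follows that $r^\vee s^\vee r^\vee=s^\vee j^\vee=s'^\vee$.

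\step{Step 2: The equation $r^\vee s^\vee r^\vee=s'^\vee$ always holds.}
Conjugation by $rf$ takes $s^P$ to $s'^{1-P}$, and conjugation by $f$ takes this to $s'^P$. Step 1 applies both times, so $r^\vee(s^P)^\vee r^\vee=(s'^P)^\vee$. Multiply this by the same equation for $1-P$.

\step{Step 3: If $s_1\cdots s_n=1$ for signs $s_i$, then $s_1^\vee\cdots s_n^\vee=1$.}
Put $W_P=(s_1^P)^\vee\cdots(s_n^P)^\vee$. For orthogonal $P,Q$ we have $W_{P+Q}=W_PW_Q$. By Step 2, $W_P$ commutes with $f^\vee$ for every sign $f$, while $f^\vee W_Pf^\vee=W_{fPf}$ for fresh $f$. Thus $W_P=W_Q$ whenever $P,Q$ are orthogonal and of infinite rank. Write $1=P+Q+R$ with three such projections. Then $W_P=W_Q=W_R=W_{P+Q}=W_PW_Q$. So all of these are trivial, and $W_1=1$.

\medskip
The signs generate $\PP(u)$ by the theorem of Halmos and Kakutani, which proves the first claim. Applying that theorem to each minimal projection of the algebra generated by $w^{xy}$, we can write $t$ as a product of signs commuting with $w$. Lemma \ref{lem:vee}(3) then gives the second claim.
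\end{proof}

For phases of order greater than two we have to distinguish $\hat\ell$ from $\ell^\vee$. The first respects all group relations, and the second respects scalars. Both will be needed.

\section{Enforcing conjugation with Hadamard matrices}\label{sec:had}

If $w$ is an extension of $u$ and $t\in\PP(u)$, let $twt^*$ be the extension with entries $t_{xy}w^{xy}_{ij}t_{xy}^*$. We call $w$ \emph{tame} if
\[
\widehat{twt^*}=\hat t\,\hat w\,\hat t^*\qquad\text{for all }t\in\PP(u).
\]
To prove tameness we encode $w$ in a sign of another magic unitary, so that Theorem \ref{thm:phases} applies. The linear relation used for this is the one defining the quantum automorphism group of a Hadamard matrix, studied by Gromada \cite{Gro}; see also \cite{CM}.

\begin{prop}\label{prop:had}
Let $w$ be an extension of $u$ with fiber $V=\Z_2^r$, and index the entries of its blocks by $V^2$. Suppose that for all $x,y$ there is a unitary representation $T$ of $V^2$ in $u_{xy}\B u_{xy}$ with $T_hw^{xy}_gT_h=w^{xy}_{g+h}$ for all $g,h\in V^2$. Then $w$ is tame.
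\end{prop}

\begin{proof}
The hypothesis is preserved by conjugation with phases, so it suffices to treat a sign $t$. Put $N=|V|$. The construction is made separately in each nonzero block, and we drop $x,y$ from the notation.

\step{Step 1: Three copies of $w$.}
Let $\LL$ be the range of $u_{xy}$ in a Hilbert space $(\ell^2)^{\otimes n}$ on which $w,T,t$ act. We may assume that the entry $w_0$ has infinite rank. Identify a fresh tensor factor with $\LL\otimes w_0\LL$. The range of $u_{xy}$ then becomes the range of $E=1\otimes1\otimes w_0$ in $\LL^{\otimes3}$, with $w$ and $t$ acting on the first factor. Write $w^{(k)}$ for the copy of $w$ on the $k$-th factor, $\Sigma_{kl}$ for the flip of two factors, and $U_h=T_h\otimes T_h\otimes T_h$. For $k=1,2$ put
\[
v^{(k)}_g=U_g\,\Sigma_{k3}\,w^{(k)}_gE .
\]
The self-adjoint unitary $U_g\Sigma_{k3}$ commutes with $w_g^{(k)}E$. Hence $v^{(k)}$ is a sign of the extension $w^{(k)}$. For $h=g+g'$ we compute
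\begin{equation}\label{eq:vv}
v^{(k)}_gv^{(k)}_{g'}=U_h\,w^{(3)}_hw^{(3)}_0\,w^{(k)}_{g'}=EU_hE\,w^{(k)}_{g'}.
\end{equation}

\step{Step 2: The Fourier transforms of $v^{(1)}$ and $v^{(2)}$ are signs of one magic unitary.}
For $\chi\in V^2$ define
\[
\tilde v^{(k)}_\chi=\frac1N\sum_g(-1)^{\chi\cdot g}v^{(k)}_g,\qquad Q_\chi=\frac1{N^2}\sum_h(-1)^{\chi\cdot h}U_h .
\]
Thus $\tilde v^{(k)}M=Mv^{(k)}$, where $M$ is the identity on $\Omega$ tensored with the Hadamard matrix $((-1)^{i\cdot j})_{i,j\in V}$. Each $\tilde v^{(k)}_\chi$ is self-adjoint. Since $\sum_gw_g=N$, equation \eqref{eq:vv} gives
\[
(\tilde v^{(k)}_\chi)^2=N\,EQ_\chi E=:z_\chi ,
\]
independently of $k$. The $Q_\chi$ are the spectral projections of $U$. Averaging $E$ over conjugation by the $U_h$ gives $1/N$, so $Q_\chi EQ_\chi=Q_\chi/N$. Therefore $z_\chi$ is a projection. Moreover
\[
\sum_jz_{(i,j)}=\sum_{a\in V}(-1)^{i\cdot a}EU_{(a,0)}E=E,
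\]
because $w_{(a,0)}w_{(0,0)}=0$ for $a\ne0$. The columns are treated in the same way. Hence $z$ is an extension of $u$, and $\tilde v^{(1)},\tilde v^{(2)}$ are signs of $z$.

\step{Step 3: Transferring the flip to $\A$.}
The flip $s=\Sigma_{12}$ is a sign of $u$. It commutes with $z$, and the sign $sz$ conjugates $\tilde v^{(1)}$ to $\tilde v^{(2)}$. By Theorem \ref{thm:phases} and Lemma \ref{lem:vee}(3), $\hat s$ conjugates the entries of $(\tilde v^{(1)})^\vee$ to those of $(\tilde v^{(2)})^\vee$. By Lemma \ref{lem:vee}(4) and invertibility of $M$, the same holds for $(v^{(1)})^\vee$ and $(v^{(2)})^\vee$. Squaring the entries gives
\begin{equation}\label{eq:flip}
\hat w=\hat s\,\hat w^{(2)}\hat s .
\end{equation}

\step{Step 4: Conjugating by $t$.}
All relations used in Step 3 remain true after conjugating every operator by $t$, and $t$ commutes with $w^{(2)}$. So \eqref{eq:flip} also holds with $twt$ and $tst$ in place of $w$ and $s$. Since $\hat t$ commutes with $\hat w^{(2)}$, we obtain
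\[
\widehat{twt}=\hat t\hat s\hat t\,\hat w^{(2)}\,\hat t\hat s\hat t=\hat t\hat s\,\hat w^{(2)}\hat s\hat t=\hat t\hat w\hat t.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:tame}
Every classical extension is tame.
\end{cor}

\begin{proof}
Let $w$ be classical with fiber $I$, and fix a phase $t$. In each block there are orthogonal projections $q_\pi$, $\pi\in\Sym(I)$, with $w_{ij}=\sum_{\pi(j)=i}q_\pi$. Let $V=\Z_2^I$ with basis $(e_i)$, and let $(E_{ab})_{a,b\in V}$ be a fresh system of matrix units. Define a classical extension $w^+$ with fiber $V$ by
\[
w^+_{\xi\eta}=\sum_\pi q_\pi\otimes E_{\xi+\pi\eta,\;\xi+\pi\eta}.
\]
It is tame by Proposition \ref{prop:had}, applied with $T_{(\xi,\eta)}=\sum_{\pi,a}q_\pi\otimes E_{a+\xi+\pi\eta,\,a}$. We have $(w^+\times w^+)M=Mw$, where $M$ is the identity on $\Omega$ tensored with the indicator matrix of $\xi+\xi'=e_i$. By Lemma \ref{lem:comm}, in each block
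\[
\hat w_{ij}=\sum_{\eta\in V}\hat w^+_{0,\eta}\,\hat w^+_{e_i,\eta+e_j}.
\]
The same formula holds for $twt^*$, and $(twt^*)^+=tw^+t^*$. The claim follows.
\end{proof}

\section{Lifting all symmetries of a regular magic unitary}\label{sec:sym}

We now extend Theorem \ref{thm:phases} from phases to symmetries.

\begin{definition}
A magic unitary $u$ on a finite abelian group $\Omega$ is \emph{regular} if $u_{xy}=p_{x-y}$ for nonzero projections $p_a$. For $v\in\Omega$, the \emph{translation} $\tau_v\in\Sy(u)$ has permutation $x\mapsto x+v$ and entries $u_{xy}$. For a subgroup $J$, let $u/J$ be the regular magic unitary on $\Omega/J$ with entries $\sum_{j\in J}u_{x,y+j}$.
\end{definition}

We say that $g\in\Sy(u)$ \emph{commutes with $J$} if it commutes with all $\tau_j$, $j\in J$. Then $\bar g_{\bar x\bar y}=\sum_{j\in J}g_{x,y+j}$ defines a symmetry of $u/J$, and $g_{xy}=\bar g_{\bar x\bar y}u_{xy}$. We call $\bar g$ the \emph{descent} of $g$, and $g$ a \emph{lift} of $\bar g$. Descent is a homomorphism, and a lift is determined by its permutation. The same definitions apply to $\hat u$.

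\begin{definition}
A \emph{$J$-shear} is a symmetry of $u$ that commutes with $J$ and preserves each coset of $J$.
\end{definition}

The descent of a $J$-shear $g$ is a phase $t$ of $u/J$ with $t_{\bar x\bar y}u_{xy}t_{\bar x\bar y}^*=u_{gx,gy}$. After a choice of coset representatives, $u$ is a classical extension of $u/J$. By Corollary \ref{cor:tame} the same equation holds for $\hat t$ and $\hat u$. So $\hat t$ has a lift $[g]\in\Sy(\hat u)$ with the same permutation as $g$. The map $g\mapsto[g]$ is a homomorphism on the group of $J$-shears, and $[\tau_j]=\tau_j$ for $j\in J$.

\begin{lemma}\label{lem:shear}
Let $g$ be a $J$-shear.
\begin{enumerate}
\item The element $[g]$ does not depend on the choice of $J$. If $g$ commutes with $J'$ and has descent $\bar g\in\Sy(u/J')$, then $[g]$ is a lift of $[\bar g]$.
\item We have $[g]\ell^\vee[g]^{-1}=(g\ell g^{-1})^\vee$ for all phases $\ell$ of finite order, and $[g]\hat\ell[g]^{-1}=\widehat{g\ell g^{-1}}$ for all phases $\ell$.
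\item If $g$ commutes with $J'$ and $h$ is a $J'$-shear, then $[g][h][g]^{-1}=[ghg^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ commutes with $J'$, it is also a $(J+J')$-shear, with some descent $t\in\PP(u/(J+J'))$. Its descent to $u/J$ is the phase $t\,(u/J)$. By the last claim of Theorem \ref{thm:phases}, $J$ and $J+J'$ give the same element $[g]$. This proves (1), since both $[g]$ and $[\bar g]$ are lifts of $\hat t$.

For (2), write $\ell$ as a product of commuting phases, each of which is nontrivial in at most one row from every coset of $J$. By Lemma \ref{lem:vee}(1) we may assume that $\ell$ is one of these. Regard its cover as an extension of $u/J$. In a given block, every nonzero entry is either some $p_a$ or a spectral projection of some $\ell_{x_0y}$, where $x_0$ is fixed. The latter lie under $p_{x_0-y}$, and these projections are orthogonal for different $y$. Thus the extension is classical, hence tame. Conjugating it by the descent of $g$ gives the cover of $g\ell g^{-1}$, relabeled by the permutation of $g$. This proves the first formula. The second follows because signs generate $\PP(u)$.

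In (3), both sides have the same permutation. They have the same descent to $u/J'$ by (1) and by (2) applied to $u/J'$.
\end{proof}

Choose matrix units $(e_{ab})_{a,b\in\Omega}$ in $\B$ with $e_{aa}=p_a$. We embed $\Sym(\Omega)$ in $\Sy(u)$ by giving a permutation $\alpha$ the entries $e_{\alpha x-\alpha y,\,x-y}$. Translations are mapped to the $\tau_v$, and
\[
\Sy(u)=\PP(u)\rtimes\Sym(\Omega).
\]
If $mv=0$ and $\varphi:\Omega\to\Z_m$ is invariant under translation by $v$, then
\[
S_v(\varphi):x\mapsto x+\varphi(x)v
\]
is a $\langle v\rangle$-shear.

Given a further finite abelian group $C$, tensoring with fresh matrix units gives a regular magic unitary on $\Omega\times C$ with quotient $u$. For a shear $\alpha\in\Sym(\Omega)$, Lemma \ref{lem:shear}(1) shows that $[\alpha\times\id]$ is a lift of $[\alpha]$. Hence relations between the $[\alpha]$ may be checked after adding coordinates. We use such spare coordinates as one uses spare indices in Steinberg groups.

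\begin{lemma}\label{lem:steinberg}
The following holds for permutations of $\Omega$.
\begin{enumerate}
\item Let $\alpha$ be a $\langle v\rangle$-shear and $\beta$ a $J$-shear. If no coset of $\langle v\rangle+J$ meets the supports of both, then $[\alpha]$ and $[\beta]$ commute.
\item Let $v\neq w$ have order two, and let $y=x+v$ and $z=y+w$. Then the transpositions satisfy $[(x\,y)]\,[(y\,z)]\,[(x\,y)]=[(x\,z)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the order of $v$. Add a factor $\Z_m$ with generator $e$ and coordinate function $a$. Let $\varphi$ and $\chi$ be $v$-invariant functions on $\Omega$ with $\chi\varphi=\varphi$. By Lemma \ref{lem:shear}(3), $[S_e(\varphi)]^{-1}$ conjugates $[S_v(a\chi)]$ to $[S_v(a\chi+\varphi)]$. Thus
\begin{equation}\label{eq:commutator}
[S_v(\varphi)]=[S_e(\varphi)]^{-1}\,[S_v(a\chi)]\,[S_e(\varphi)]\,[S_v(a\chi)]^{-1}.
\end{equation}

For (1), let $\alpha=S_v(\varphi)$, and let $\chi$ be the indicator function of the cosets of $\langle v\rangle+J$ that meet its support. The shear $\beta$ commutes with $\langle e\rangle$ and with $S_e(\varphi)$. The shear $S_v(a\chi)$ commutes with $J$ and with $\beta$. By Lemma \ref{lem:shear}(3), $[\beta]$ commutes with every factor in \eqref{eq:commutator}.

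For (2), let $\chi$ be the indicator function of $x+\langle v,w\rangle$. Put $g=[(x\,y)]$ and $h=[S_w(a\chi)]$. Lemma \ref{lem:shear}(3) gives $hgh=g\,[S_v(a\chi)]$. Computing with $\langle v,w\rangle$-shears, we get
\[
ghg=[S_v(a\chi)]\,h=[S_{v+w}(a\chi)].
\]
The same lemma shows that $g$ conjugates $[S_e(1_{\{y,z\}})]$ to $[S_e(1_{\{x,z\}})]$. Hence $g$ conjugates the expression \eqref{eq:commutator} for $[(y\,z)]$ to the one for $[(x\,z)]$.
\end{proof}

From now on we fix one of the Hilbert spaces $\HH=(\ell^2)^{\otimes n}$, $n\geq1$. We write $\Sy_\HH(u)$ for the group of symmetries with entries in $B(\HH)$.

\begin{theorem}\label{thm:sym}
For the regular magic unitaries $u$ over $B(\HH)$ there are homomorphisms $\Sy_\HH(u)\to\Sy(\hat u)$, $g\mapsto\hat g$, with the following properties.
\begin{enumerate}
\item We have $\ev(\hat g)=g$ and $\hat\tau_v=\tau_v$. On phases, the map is that of Theorem \ref{thm:phases}.
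\item We have $\hat g\ell^\vee\hat g^{-1}=(g\ell g^{-1})^\vee$ for all phases $\ell\in\Sy_\HH(u)$ of finite order.
\item If $g$ is a lift of $h\in\Sy_\HH(u/J)$, then $\hat g$ is a lift of $\hat h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F=\Z_2^3$. Fix once and for all a regular magic unitary on $F$ in the tensor factor following $\HH$, and let $u^F$ be its product with $u$. Call a $J$-shear of $u^F$ \emph{admissible} if $J\leq\Omega$ or $J\leq F$. The admissible shears generate $\Sy(u^F)$. We first show that $g\mapsto[g]$ extends from them to a homomorphism.

Add a further factor $\Z_m$, where $m$ is the exponent of $\Omega$, and put $K=\Omega\times\Z_m$. We call the cosets of $F$ in $K\times F$ \emph{rows} and the cosets of $K$ \emph{columns}. A \emph{column move} is a permutation that is a $K$-shear, that is, it translates each column separately. By Lemma \ref{lem:steinberg}, the elements $[(p\,q)]$ with $p,q$ in a common row conjugate each other as the transpositions do. Indeed, two disjoint transpositions of this kind are either shears for the same subgroup of order two, or they satisfy the hypothesis of part (1).

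\step{Step 1: A homomorphism $\rho$ on $\Sym(K\times F)$.}
For $p,q$ in different columns, choose a column move $\kappa$ taking them into a common row, and put
\[
t(p,q)=[\kappa]^{-1}\,[(\kappa p\ \kappa q)]\,[\kappa].
\]
Two choices of $\kappa$ differ by a translation and a move of the other columns. So $t(p,q)$ is well defined by Lemmas \ref{lem:shear}(3) and \ref{lem:steinberg}(1), and these involutions are permuted by the column moves. Writing $\pi=(p\,q)$, we have
\begin{equation}\label{eq:transp}
t(p,q)\,t(p',q')\,t(p,q)=t(\pi p',\pi q')
\end{equation}
whenever $\{p,q\}$ and $\{p',q'\}$ occupy different pairs of columns. This is because a single column move then takes each of the two pairs into a row.

For $p\neq q$ in the same column and $z$ outside of it, put $T_z(p,q)=t(p,z)t(z,q)t(p,z)$. Let $z'$ lie in a third column. By \eqref{eq:transp} we have $t(z,q)=t(z',q)t(z,z')t(z',q)$, and conjugating this by $t(p,z)$ gives $T_z(p,q)=T_{z'}(q,p)$. As there are eight columns, $t(p,q):=T_z(p,q)$ is independent of $z$ and symmetric in $p,q$.

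Now $t(p',q')=t(p',z)t(z,q')t(p',z)$ holds for all $p'\neq q'$ and all $z$ outside their columns. Choosing $z$ also outside the columns of $p$ and $q$, we deduce \eqref{eq:transp} for all $p',q'$, provided that $p,q$ lie in different columns. The definition of $T_z$ then gives \eqref{eq:transp} in general. These relations include the Coxeter relations, so $(p\,q)\mapsto t(p,q)$ defines a homomorphism $\rho$. By construction $\rho(\alpha)=[\alpha]$ if the permutation $\alpha$ is a $J$-shear with $J\leq F$.

\step{Step 2: The remaining shears.}
Call a permutation \emph{elementary} if, for some $v\in K$, it translates one coset $O$ of $\langle v\rangle$ by $v$ and fixes everything else. For elementary $\alpha$ we claim that
\begin{equation}\label{eq:elem}
[\alpha]\,t(p,q)\,[\alpha]^{-1}=t(\alpha p,\alpha q).
\end{equation}
It suffices to treat $p,q$ in different columns. After conjugating by a column move, using Lemma \ref{lem:shear}(3), they lie in a common row. If $p,q\notin O$, the claim is Lemma \ref{lem:steinberg}(1). Otherwise, that lemma shows that $[\alpha]$ acts on $t(p,q)$ like the move by $v$ of the whole column of $O$. This proves \eqref{eq:elem}.

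Thus $n_\alpha=\rho(\alpha)^{-1}[\alpha]$ commutes with the image of $\rho$. This image contains the translations by $F$, so $n_\alpha$ is unchanged if we translate $\alpha$ to another column. Given an elementary $\beta$, we may therefore assume that $\alpha$ and $\beta$ lie in different columns. Then $[\beta]$ commutes with $[\alpha]$ by Lemma \ref{lem:steinberg}(1), and with $\rho(\alpha)$ by \eqref{eq:elem}. So the $n_\alpha$ are central in the group generated by all elements under consideration.

It follows that $[S_v(\varphi)]$ and $\rho(S_v(\varphi))$ agree up to a central factor for all $v\in K$. Central factors cancel in the commutator \eqref{eq:commutator}. Hence $[\alpha\times\id]=\rho(\alpha\times\id)$ for every $\langle v\rangle$-shear $\alpha\in\Sym(\Omega\times F)$ with $v\in\Omega$. Since every $J$-shear in $\Sym(\Omega\times F)$ is a product of $J$-shears along cyclic subgroups, this holds for all admissible $\alpha$. Therefore $\alpha\mapsto[\alpha]$ extends to a homomorphism $\rho_0$ on $\Sym(\Omega\times F)$.

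\step{Step 3: Definition of $\hat g$.}
By Lemma \ref{lem:shear}(2), the formula $\Phi(\ell\alpha)=\hat\ell\rho_0(\alpha)$ defines a homomorphism on $\Sy(u^F)=\PP(u^F)\rtimes\Sym(\Omega\times F)$. If $\ell\alpha$ is an admissible $J$-shear, then so are $\ell$ and $\alpha$. Hence $\Phi(g)=[g]$ for all admissible shears $g$, and this determines $\Phi$.

For $g\in\Sy_\HH(u)$, let $g^F$ be its lift to $u^F$ acting trivially on the factor $F$. It commutes with $F$, and so does $\Phi(g^F)$. Let $\hat g$ be the descent of $\Phi(g^F)$. Properties (1) and (2) follow from Theorem \ref{thm:phases} and Lemmas \ref{lem:vee}(3) and \ref{lem:shear}(2).

For (3), let $J\leq\Omega$. The group $\Sym(\Omega/J\times F)$ is generated by the permutations induced by admissible shears that commute with $J$. A symmetry that commutes with $J$ and induces the trivial permutation is a $J$-shear. So the admissible shears commuting with $J$ generate the group of all symmetries of $u^F$ commuting with $J$. On these generators, $\Phi$ is compatible with descent by Lemma \ref{lem:shear}(1). This proves (3).
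\end{proof}

\section{Graphs whose quantum automorphism group has a given finite quotient}\label{sec:finite}

In this section all operators lie in $B(\HH)$, and the entries of regular magic unitaries have infinite rank. The map $g\mapsto\hat g$ need not preserve scalar phases. We repair this for symmetries given by monomial matrices.

\begin{definition}
A \emph{frame} for $u$ is a choice of an orthonormal basis of $u_{xy}\HH$ for each position $(x,y)$. Frame vectors at different positions are regarded as different. A symmetry is \emph{monomial} if it has the form $g=d\lambda$, where $d$ is a phase of finite order that is diagonal in the frame, and $\lambda$ permutes the frame vectors. This decomposition is unique, and we put
\[
\Psi(g)=d^\vee\hat\lambda .
\]
\end{definition}

\begin{lemma}\label{lem:frame}
The map $\Psi$ is a homomorphism with $\ev\circ\Psi=\id$, and it preserves scalar phases. If $d^2=1$, then $\Psi(d\lambda)=\widehat{d\lambda}$. Each of the following operations changes the elements $\Psi(g)$ only by a common conjugation in $\Sy(\hat u)$:
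\begin{enumerate}
\item applying $k\in\Sy_\HH(u)$ to the frame and replacing each $g$ by $kgk^{-1}$;
\item applying a diagonal phase $c$ of finite order to the frame and keeping each $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claims follow from Lemma \ref{lem:vee} and Theorem \ref{thm:sym}. In (1) we conjugate by $\hat k$. In (2), the new decomposition of $g$ has diagonal part $d\,(\lambda c\lambda^{-1})\,c^{-1}$ and permutation part $c\lambda c^{-1}$. The element $\delta=(c^\vee)^{-1}\hat c$ commutes with $d'^\vee$ for every diagonal $d'$ of finite order. So the new value is $\delta\,d^\vee\hat\lambda\,c^\vee\hat c^{-1}=\delta\Psi(g)\delta^{-1}$.
\end{proof}

Let $A(u)$ be the algebra $\C^\Omega$ in $\D$ with coaction $\delta_y\mapsto\sum_x\delta_x\otimes\hat u_{xy}$. A symmetry $g\in\Sy(\hat u)$ defines an invertible $A(u)$-bimodule $E(g)$ in $\D$. It has a basis $b_x=\delta_{gx}b_x\delta_x$ and coaction $b_y\mapsto\sum_xb_x\otimes g_{xy}$. We have $E(g)\otimes_{A(u)}E(h)=E(gh)$.

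\begin{prop}\label{prop:morita}
Let $u$ be a regular magic unitary with a frame, and let $H$ be a finite nilpotent group. Let $B=\bigoplus_{h\in H}B_h$ be an algebra in $\D$ whose underlying algebra is simple, with $B_1=A(u)$ and $B_hB_{h'}=B_{hh'}$. Suppose that $B_h\cong E(\Psi(g_h))$ for monomial symmetries $g_h$ such that
\begin{enumerate}
\item[(i)] for $h\neq1$, the symmetry $g_h$ maps no frame vector to a multiple of itself;
\item[(ii)] the stabilizers in $H$ of the points of $\Omega$ are $2$-groups.
\end{enumerate}
Then $B$ is Morita equivalent in $\D$ to the trivial algebra $\C$.
\end{prop}

\begin{proof}
We use induction on $|H|$. If $H$ is trivial, then $B=A(u)$ is simple, so $B=\C$. Otherwise choose a central element $z\in H$ of prime order $p$. We will produce a Morita equivalent algebra that satisfies the hypotheses for $H/\langle z\rangle$.

\step{Step 1: Normalization.}
Let $(b^h_x)$ be the basis of $B_h$ and put $\theta_h=\sum_xb^h_x$. Then $\theta_h\theta_{h'}=\theta_{hh'}\kappa$ for an invertible $\kappa\in\C^\Omega$. Since multiplication is a comodule map, the entries of $\Psi(g_h)\Psi(g_{h'})$ are those of $\Psi(g_{hh'})$ multiplied by $\kappa(y)/\kappa(x)$. Applying $\ev$, we see that these ratios are roots of unity. We also see that $H$ acts on $\Omega$ and on the lines spanned by the frame vectors. The second action is free by (i). The first is transitive, because the sum of the $\delta_x$ over an orbit is central in $B$. So $z$ acts on $\Omega$ either freely or trivially.

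We may multiply $\theta_h$ by any function whose ratios are roots of unity, as this only multiplies $g_h$ by a scalar phase. The function $\theta_z^p$ is $z$-invariant. Dividing $\theta_z$ by a $z$-invariant $p$-th root of it, we get $\theta_z^p=1$ and hence $g_z^p=1$.

Conjugating all $\Psi(g_h)$ by some $\delta\in\Sy(\hat u)$ replaces $B$ by the Morita equivalent algebra $E(\delta)\otimes_{A(u)}B\otimes_{A(u)}E(\delta^{-1})$. Hence we may use both operations of Lemma \ref{lem:frame}. By (i) and the second operation, we can assume that $g_z$ permutes the frame vectors.

\step{Step 2: The case where $z$ acts freely on $\Omega$.}
Choose $v\in\Omega$ of order $p$ and put $J=\langle v\rangle$. The permutation of $g_z$ is conjugate to the translation by $v$. Since $g_z^p=1$ and $z$ acts freely on the positions $(x,y)$, a further conjugation by a phase makes $g_z$ equal to $\tau_v$. We may thus assume that $g_z=\tau_v$.

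Now $\Psi(g_z)=\tau_v$, so $\theta_z$ is fixed by the coaction. The same is true of the idempotent $e=\frac1p\sum_i\theta_z^i$. As $B$ is simple, it is Morita equivalent in $\D$ to $B'=eBe$.

For $h\in H$, write $\theta_z\theta_h\theta_z^{-1}=\theta_h\varphi$. The product of $\varphi$ over each $z$-orbit is $1$, and the values of $\varphi$ are roots of unity. As the orbits are free, we can rescale $\theta_h$ so that it commutes with $\theta_z$. Then $g_h$ commutes with $J$. The algebra $B'$ is graded by $H/\langle z\rangle$, with components
\[
eB_he=\theta_h\,A(u/J)\,e .
\]
In the basis $\theta_h\delta_{\bar x}e$, the coaction on this component is given by the descent of $\Psi(g_h)$.

Since $\tau_v$ permutes the frame vectors, the bases at $(x,y)$ and $(x+v,y+v)$ coincide. The unions of the bases at the positions $(x,y+j)$, $j\in J$, therefore form a frame for $u/J$. Write $g_h=d\lambda$. By uniqueness of this decomposition, $d$ and $\lambda$ commute with $J$. Their descents are the diagonal and the permutation part of $\bar g_h$. By Lemma \ref{lem:vee}(3) and Theorem \ref{thm:sym}(3), the descent of $\Psi(g_h)$ is $\Psi(\bar g_h)$.

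The new frame vectors correspond to the $z$-orbits of the old ones, so (i) holds for $H/\langle z\rangle$. The stabilizers are unchanged up to isomorphism, so (ii) holds as well.

\step{Step 3: The case where $z$ acts trivially on $\Omega$.}
By (ii) we have $p=2$. Thus $s=g_z$ is a sign that exchanges the frame vectors in pairs, and $\Psi(s)=s^\vee$. Both eigenspaces of each $s_{xy}$ are infinite-dimensional. After conjugating by a phase we may assume that $s_{xy}=\epsilon u_{xy}$, where $\epsilon$ is a self-adjoint unitary commuting with all entries of $u$. The cover $u'$ of $s$ is then a regular magic unitary on $\Omega\times\Z_2$ with $u'/\Z_2=u$. The idempotents $\delta_{(x,a)}=\frac12\delta_x(1+(-1)^a\theta_z)$ identify $B_1\oplus B_z$ with $A(u')$.

We keep the algebra $B$ and grade it by $H/\langle z\rangle$. The component $\theta_hA(u')$ has the basis $\theta_h\delta_{(x,a)}$, in which the coaction has the coefficients $\Psi(g_h)_{xy}\,\hat u'_{(x,a),(y,b)}$. So it is the bimodule of a lift of $\Psi(g_h)$, whose permutation is given by conjugation with $\theta_h$. Applying $\ev$ gives a lift $g'_h$ of $g_h$.

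Choose one vector $\xi$ from each pair of frame vectors exchanged by $s$. The vectors $(\xi\pm s\xi)/\sqrt2$ form a frame for $u'$. Write $g_h=d\lambda$. Since $g_h$ lifts, $g_hsg_h^{-1}$ is $s$ times a scalar sign. Hence $\lambda$ commutes with $s$, and the eigenvalues of $d$ on $\xi$ and $s\xi$ agree up to sign. We can therefore write $d=d_0d_1$ with diagonal phases, where $d_0$ commutes with $s$ and $d_1^2=1$. Then
\[
g'_h=(d_0u')\,n',
\]
where $n'$ is a lift of $n=d_1\lambda$. In the new frame, $d_0u'$ is diagonal and $n'$ permutes the vectors up to sign. So $g'_h$ is monomial, and Lemma \ref{lem:frame} gives
\[
\Psi(g_h)=d_0^\vee\,\hat n,\qquad\Psi(g'_h)=(d_0u')^\vee\,\widehat{n'} .
\]
By Lemma \ref{lem:vee}(3) and Theorem \ref{thm:sym}(3), the second element is a lift of the first. Thus $\theta_hA(u')\cong E(\Psi(g'_h))$.

If $g'_h$ fixes the line of $\xi\pm s\xi$, then $h$ or $hz$ fixes the line of $\xi$, so $h\in\langle z\rangle$. This gives (i). The new stabilizers are subquotients of the old ones, which gives (ii).
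\end{proof}

We recall the description of group-theoretical quantum groups, see \cite{Ost} and \cite[Section 9.7]{EGNO}. Let $\Vect_\Gamma^\omega$ be the category of vector spaces graded by a finite group $\Gamma$, with associator given by a $3$-cocycle $\omega$. A finite quantum group $\G$ is \emph{group-theoretical} if $\Rep(\G)$ is equivalent to the category of bimodules over a twisted group algebra $R=\C^\psi[H]$ in some $\Vect_\Gamma^\omega$, where $H\leq\Gamma$. In this case $|\Gamma|$ is the order of $\G$.

Module categories over these two categories correspond to each other. So the forgetful functor of $\Rep(\G)$ comes from a module category over $\Vect_\Gamma^\omega$. Explicitly, there are a finite set $\Omega$ and a monoidal functor $\mathcal F$ from $\Vect_\Gamma^\omega$ to $\C^\Omega$-bimodules such that $\mathcal F(R)$ is a simple algebra and the forgetful functor is the composite
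\[
\{R\text{-bimodules}\}\longrightarrow\{\mathcal F(R)\text{-bimodules}\}\simeq\Vect .
\]
In particular, $\Gamma$ acts on $\Omega$.

\begin{theorem}\label{thm:gt}
Let $\G$ be a group-theoretical finite quantum group, with $H$ and $\Omega$ as above. Suppose that $H$ is nilpotent and that the stabilizers in $H$ of the points of $\Omega$ are $2$-groups. Then $\G$ is a quotient of $\qut(X)$ for a finite simple graph $X$.
\end{theorem}

\begin{proof}
Choose bases $b^\gamma_x=\delta_{\gamma x}b^\gamma_x\delta_x$ of the invertible bimodules $\mathcal F(\gamma)$. The monoidal structure has the form $b^\gamma_{\eta x}\otimes b^\eta_x\mapsto\kappa_{\gamma,\eta}(x)\,b_x^{\gamma\eta}$. Modulo constants, $\kappa$ is a $2$-cocycle of $\Gamma$ with values in the torus $(\C^\times)^\Omega/\C^\times$. The quotient of this torus by its torsion subgroup is uniquely divisible. Hence we can choose the bases so that $\kappa$ is normalized and all numbers
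\[
k_{\gamma,\eta}(P)=\kappa_{\gamma,\eta}(y)/\kappa_{\gamma,\eta}(x),\qquad P=(x,y)\in\Omega^2,
\]
are roots of unity. They satisfy $k_{\gamma,\eta}(\nu P)\,k_{\gamma\eta,\nu}(P)=k_{\eta,\nu}(P)\,k_{\gamma,\eta\nu}(P)$, since $\omega$ cancels.

Give $\Omega$ any abelian group structure and take a regular magic unitary $u$ on it. Choose a frame $(\xi_{P,\nu,i})$, where $P$ is the position, $\nu\in\Gamma$ and $i\in\mathbb N$. Define monomial symmetries by
\[
g_\gamma\,\xi_{P,\nu,i}=k_{\gamma,\nu}(\nu^{-1}P)\,\xi_{\gamma P,\gamma\nu,i}.
\]
The cocycle identity gives $(g_\gamma g_\eta)_P=k_{\gamma,\eta}(P)\,(g_{\gamma\eta})_P$. By Lemma \ref{lem:frame}, the same equation holds for the $\Psi(g_\gamma)$. This says that the monoidal structure of $\mathcal F$ consists of comodule maps, once we identify $\mathcal F(\gamma)$ with $E(\Psi(g_\gamma))$. So $\mathcal F$ lifts to a monoidal functor $\tilde{\mathcal F}$ into the $A(u)$-bimodules in $\D$.

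A morphism $\tilde{\mathcal F}(\gamma)\to\tilde{\mathcal F}(\eta)$ has the form $b^\gamma_x\mapsto f(x)b^\eta_x$, where $f(x)=0$ unless $\gamma x=\eta x$. Applying $\ev$ to the comodule condition gives $f(x)(g_\gamma)_{xy}=f(y)(g_\eta)_{xy}$. If $f\neq0$, then $f$ vanishes nowhere, $\gamma=\eta$, and $f$ is constant. Thus $\tilde{\mathcal F}$ is fully faithful. It induces a fully faithful monoidal functor from $\Rep(\G)$ to the bimodules over $B=\tilde{\mathcal F}(R)$ in $\D$.

The algebra $B$ satisfies the hypotheses of Proposition \ref{prop:morita}. So there is a $B$-module $Y$ in $\D$ such that $M\mapsto Y^*\otimes_BM\otimes_BY$ is a monoidal equivalence from $B$-bimodules to $\D$. The underlying space of $Y$ is the simple $\mathcal F(R)$-module. Hence the composite $\Rep(\G)\to\D$ commutes with the forgetful functors, and Lemma \ref{lem:tannaka} applies.
\end{proof}

\begin{cor}
Every finite quantum group whose order is a power of two is a quotient of $\qut(X)$ for a finite simple graph $X$.
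\end{cor}

\begin{proof}
Drinfeld, Gelaki, Nikshych and Ostrik proved that every integral fusion category of prime power dimension is group-theoretical, see \cite{DGNO} and \cite[Theorem 6.12]{Nik}. Here $\Gamma$ is a $2$-group, so both hypotheses of Theorem \ref{thm:gt} hold.
\end{proof}

\begin{cor}\label{cor:ext}
Let $\C\to C(K)\to\OO(\G)\to\C\Lambda\to\C$ be an exact sequence of Hopf algebras, where $K$ and $\Lambda$ are finite groups and $K$ is nilpotent. Then $\G$ is a quotient of $\qut(X)$ for a finite simple graph $X$.
\end{cor}

\begin{proof}
Such extensions are group-theoretical \cite{Nat}: the $C(K)$-bimodules in $\Rep(\G)$ form a category $\Vect_\Gamma^\omega$, where $\Gamma=K\Lambda$ is an exact factorization. We take $\Omega=K$ and let $\mathcal F$ forget the coaction. The algebra $R$ is the bimodule $C(K)\otimes C(K)$, which is the sum of the translations by elements of $K$. Thus $H=K$ acts freely on $\Omega$, and Theorem \ref{thm:gt} applies.
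\end{proof}

In particular, Corollary \ref{cor:ext} covers the bicrossed products $C(\Z_n)\#\C S_{n-1}$. For $n=4$ and $n=5$ these are not quantum permutation groups \cite{BBN}.

\begin{remark}\label{rem:open}
We do not know whether every finite quantum group is a quotient of some $\qut(X)$, even among those of odd prime power order. Nilpotency of $H$ is used to find the central element $z$. The condition on stabilizers is used in Step 3 of Proposition \ref{prop:morita}, which relies on the equality $\hat s=s^\vee$ for signs.
\end{remark}

\section{Twisted groups and orthogonal groups}\label{sec:twist}

Let $H$ be a finite subgroup of a compact quantum group $\G$. Let $\pi$ be an irreducible projective unitary representation of $H$ with $(\dim\pi)^2=|H|$. Then $W\mapsto\Hom_H(\pi,W\otimes\pi)$ is a unitary fiber functor on $\Rep(\G)$, and we denote the corresponding compact quantum group by $\G^\pi$. By Movshev's classification of twists \cite{Mov,EG}, every twist of $\G$ by a cocycle supported on a finite subgroup $H_0$ has this form for some $H\leq H_0$.

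The next proof passes between twists by means of a crossed product. A related device is used in \cite{BEHY}.

\begin{prop}\label{prop:twist}
Let $\G$ be a finite group, or the quantum automorphism group of a Cayley graph of $\Z_2^n$. If $H$ is a $2$-group, then there is a fully faithful monoidal functor $\Rep(\G^\pi)\to\D$ commuting with the forgetful functors.
\end{prop}

\begin{proof}
In both cases $\OO(\G)$ is presented by a magic unitary $w$ and linear relations. For a finite group, take $w_{ij}=\delta_{ij^{-1}}$ and the relations of invariance under right translations. Represent $\OO(\G)$ faithfully by the GNS representation of its Haar state, with infinite multiplicity. Induce this to the crossed product by the action $w_{ij}\mapsto w_{hi,hj}$ of $H$, and identify the resulting Hilbert space with $\HH$. We obtain unitaries $t_h$ with $t_hw_{ij}t_h^*=w_{hi,hj}$, through which $H$ permutes an orthonormal basis freely.

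Let $u$ be the magic unitary on one point. Then $w$ is a tame extension of $u$. For a finite group this is Corollary \ref{cor:tame}. For a Cayley graph it follows from Proposition \ref{prop:had}, because the automorphisms $w_{ij}\mapsto w_{i+a,j+b}$ preserve the Haar state and $\HH$ is a multiple of the GNS representation. Therefore
\begin{equation}\label{eq:inner}
\hat t_h\hat w_{ij}\hat t_h^*=\hat w_{hi,hj}.
\end{equation}
Applying $\ev$ shows that $w\mapsto\hat w$ embeds $\OO(\G)$ in $\A$, and that the subspaces $\OO(\G)\hat t_h$ are linearly independent.

Let $B=\mathrm{End}(\pi)$, with basis $(\pi(h))_{h\in H}$ and coaction $\pi(h)\mapsto\pi(h)\otimes\hat t_h$. For $W\in\Rep(\G)$, let $B$ act on $W\otimes B$ from the right by multiplication, and from the left by $\pi(h)(\xi\otimes b)=h\xi\otimes\pi(h)b$. By \eqref{eq:inner} this is a bimodule in $\D$, and $W\mapsto W\otimes B$ is a monoidal functor. A bimodule map $W\otimes B\to W'\otimes B$ is determined by a comodule map $W\to W'\otimes B$. By the linear independence above, the latter takes values in $W'\otimes1$. So the functor is fully faithful.

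By Proposition \ref{prop:morita}, $B$ is Morita equivalent to $\C$ in $\D$. Composing with this equivalence, we get a fully faithful monoidal functor $\Rep(\G)\to\D$ whose underlying fiber functor is $W\mapsto\Hom_H(\pi,W\otimes\pi)$.
\end{proof}

\begin{cor}
Every twist of a finite group by a cocycle supported on a $2$-subgroup is a quotient of $\qut(X)$ for a finite simple graph $X$. The same holds for its dual.
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{prop:twist} and Lemma \ref{lem:tannaka}. The dual of $\Gamma^\pi$ is group-theoretical, with $\omega=1$, with $R=\mathrm{End}(\pi)$ graded by the $2$-group $H$, and with $\Omega$ a single point. So the second claim follows from Theorem \ref{thm:gt}.
\end{proof}

\begin{cor}
For every $n$ there is a finite simple graph $X$ such that the orthogonal group $O(n)$ is a quotient of $\qut(X)$.
\end{cor}

\begin{proof}
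Banica, Bichon and Collins \cite{BBC} showed that the quantum automorphism group of the $n$-dimensional hypercube is $O_n^{-1}$. This is the twist of $O(n)$ by a cocycle supported on the diagonal subgroup $\Z_2^n$, which remains a subgroup of $O_n^{-1}$. Twisting back, we get $O(n)=(O_n^{-1})^\pi$ for a projective representation $\pi$ of a subgroup of $\Z_2^n$. The algebra of polynomial functions on $O(n)$ is finitely presented, so Proposition \ref{prop:twist} and Lemma \ref{lem:tannaka} apply.
\end{proof}

\end{document}
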